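\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}

\title{\bfseries Isolated singularities of constant $Q$-curvature metrics\\ of arbitrary order on curved backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the constant $Q$-curvature equation of any order $2\gamma\in(0,n)$, integer or fractional, for a background metric that need not be conformally flat. When the Green function is positive, we prove that either an isolated singularity is removable, or the solution is asymptotically radial and comparable to the distance raised to the power $-(n-2\gamma)/2$. This holds for all metrics if $n<2\gamma+12$. It holds in every dimension at points where the Weyl tensor is nonzero and at points near which the metric is conformally flat. We also obtain a Harnack inequality of Schoen type.
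\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$, with distance $d$ and Weyl tensor $W$. Fix $0<\gamma<n/2$ and put
\[
 \mu=n-2\gamma,\qquad p=\frac{n+2\gamma}{n-2\gamma}.
\]
If $\gamma$ is an integer, let $P$ be the GJMS operator of order $2\gamma$ \cite{GJMS}. Otherwise, suppose that $(M,[g])$ is the conformal infinity of a Poincar\'e--Einstein manifold in the sense of Graham--Zworski \cite{GZ}, and let $P$ be the normalized scattering operator of order $2\gamma$. Throughout the paper we assume that
\begin{equation}\label{eq:G}
 P\text{ is defined and invertible, and its Green function }G\text{ is positive.}
\end{equation}
This is the usual substitute for the maximum principle. See \cite{GQ} for $\gamma\le1$, \cite{GM,HY} for $\gamma=2$, and \cite{MP,MV} for higher orders. We multiply $P$ by a positive constant so that $d(x,y)^\mu G(x,y)\to1$ on the diagonal.

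Let $\cO$ be a geodesic ball centered at $x_0$, and let $\Lambda$ be a closed set of measure zero. By a \emph{solution in $\cO\setminus\Lambda$} we mean a function $u\in L^1(M)$ that is smooth and positive in $\cO\setminus\Lambda$ and satisfies
\begin{equation}\label{eq:main}
 Pu=u^p\quad\text{in }\cO\setminus\Lambda,\qquad Pu\ge0\quad\text{in }\mathcal D'(M).
\end{equation}
The first condition says that $u^{4/\mu}g$ has constant positive $Q$-curvature of order $2\gamma$. For integer $\gamma$, the second is automatic for positive smooth solutions on $M$ minus finitely many points, by the usual cutoff argument.

For the flat metric, the behavior of $u$ at an isolated singularity is well understood. Caffarelli--Gidas--Spruck \cite{CGS} treated $\gamma=1$; see also \cite{KMPS}. Caffarelli--Jin--Sire--Xiong \cite{CJSX} treated $0<\gamma<1$. For all $\gamma$, Jin--Xiong \cite{JX} proved that a nonremovable singularity is asymptotically radial and has the exact rate $|x|^{-\mu/2}$. The upper bounds in \cite{CGS,CJSX,JX} come from reflection in planes or spheres.

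For curved metrics and $\gamma=1$, the problem was solved by Marques \cite{Ma} for $n\le5$, by Xiong--Zhang \cite{XZ} for $n=6$, and by Han--Xiong--Zhang \cite{HXZ} under additional hypotheses. Han--Jiang--Wang--Xiong--Zhang \cite{H1,H2} then showed that the conclusion holds for all metrics exactly when $n\le29$. The Yamabe equation with boundary is studied in \cite{LM,Liao}. At higher orders, the curved theory in \cite{MP,GKW} concerns compactness of smooth solutions. We know of no published counterpart of the theorems of \cite{CJSX,JX} on curved backgrounds for general $\gamma$. We prove one under any of the following conditions:
\begin{equation}\label{eq:H}
\begin{array}{ll}
 \text{(a)} & n<2\gamma+12;\\
 \text{(b)} & n>2\gamma+4\text{ and }W(x_0)\ne0;\\
 \text{(c)} & g\text{ is conformally flat near }x_0.
\end{array}
\end{equation}
Since (a) covers $n\le2\gamma+4$, every point with $W(x_0)\neq0$ is included. In particular, for a generic metric \eqref{eq:H} holds at every point. We take $\cO$ so small that, in cases (b) and (c), the condition holds on a coordinate neighborhood of $\overline\cO$.

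\begin{theorem}\label{thm:main}
Assume \eqref{eq:G} and \eqref{eq:H}, and let $u$ be a solution in $\cO\setminus\{x_0\}$. If $u$ does not extend smoothly across $x_0$, then in normal coordinates at $x_0$,
\[
 C^{-1}|x|^{-\mu/2}\le u(x)\le C|x|^{-\mu/2},\qquad
 u(x)=\bar u(|x|)\bigl(1+o(1)\bigr)\quad\text{as }x\to0,
\]
where $\bar u$ is the spherical average. In particular, $u^{4/\mu}g$ is complete at $x_0$. Every sequence $\lambda_k^{\mu/2}u(\lambda_k\,\cdot)$ with $\lambda_k\to0$ has a subsequence converging, locally uniformly in $\R^n\setminus\{0\}$, to a radial singular solution of the flat equation.
\end{theorem}

The upper bound is a special case of the next estimate, which allows an arbitrary singular set.

\begin{theorem}\label{thm:upper}
Assume \eqref{eq:G} and \eqref{eq:H}. There are $\vartheta,C>0$, independent of $u$ and $\Lambda$, such that every solution in $\cO\setminus\Lambda$ satisfies
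\begin{equation}\label{eq:upper}
 u(x)\le C\dist(x,\Lambda\cup\partial\cO)^{-\mu/2}+C\Bigl(\inf_Mu\Bigr)^{-1/\vartheta}
\end{equation}
in the concentric ball of half the radius. In case \textup{(a)}, any $\vartheta\in(0,1)$ with $\vartheta\le12/\mu-1$ is allowed, and so is $\vartheta=1$ if $\mu<6$ is not an integer. In case \textup{(b)}, the last term can be omitted. In case \textup{(c)}, one can take $\vartheta=1$.
\end{theorem}

For $\Lambda=\emptyset$ and $\vartheta=1$, this is a $\sup\times\inf$ inequality of Schoen type. Its flat version is in \cite{JX}.

\begin{theorem}\label{thm:lower}
Under the hypotheses of Theorem~\ref{thm:main}, either $u$ extends smoothly across $x_0$, or $u\ge c\,d(\cdot,x_0)^{-\mu/2}$ near $x_0$ for some $c>0$.
\end{theorem}

We leave two questions open. First, we do not determine the optimal range in (a). For $\gamma=1$ the range in \cite{H1} is larger, while \cite{H2} shows that some restriction is needed. Second, we do not prove that the limit in Theorem~\ref{thm:main} is unique up to dilation, or give a rate of convergence. The classification of the possible limits as Delaunay solutions is the subject of \cite{FK,Ko,JX2}.

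\subsection*{Overview of the proofs}

\noindent\textbf{Notation.}
We write $B_s$ for the coordinate ball of radius $s$ and $If=|\cdot|^{-\mu}*f$. The constants $c,C>0$ do not depend on the index of a sequence, and $f\asymp h$ means $ch\le f\le Ch$. The standard bubble is $U(y)=b(1+|y|^2)^{-\mu/2}$, with $b$ chosen so that $U=I(U^p)$. We set
\[
 U_\lambda=\lambda^{-\mu/2}U(\cdot/\lambda),\qquad
 Z_\lambda=\lambda\partial_\lambda U_\lambda=\frac\mu2\,\frac{|x|^2-\lambda^2}{|x|^2+\lambda^2}\,U_\lambda .
\]

\subsection*{Part I: The upper bound}

Near a concentration point we linearize the integral equation at $U_\lambda$. By convexity, the remainder is a nonnegative measure. We test it against the potential of $pU_\lambda^{p-1}Z_\lambda$, which is positive away from the core of the bubble. In the core, the remainder is quadratic in an error that it controls. This way of replacing reflection arguments is due to \cite[Section~3]{H1} for the conformal Laplacian. We carry it out for kernels, using one weighted $L^1$ norm on all of $M$.

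The operator $P$ is not explicit, but invariant theory reduces its contribution to $2a|W|^2\lambda^4+O(\lambda^6)$ when $\mu>6$, with a universal constant $a$. We prove $a>0$ for all orders at once by evaluating it on a Ricci flat germ.

\subsection*{Part II: The lower bound}

If the lower bound fails, the solution is an infinite chain of bubbles joined by long necks. As in \cite{CL,Ma,JX}, we evaluate a Pohozaev quantity in the necks. This forces their lengths to grow faster than linearly. The estimate of Part~I, applied to each bubble in the chain, shows that consecutive lengths increase by at most a constant, which is a contradiction.

\subsection*{Organization of the rest of the paper}

Section~\ref{sec:prelim} collects the facts about kernels. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:necks} describes the necks, and Section~\ref{sec:iteration} proves Theorems~\ref{thm:lower} and \ref{thm:main}. The sign of $a$ is established in Appendix~\ref{app}.

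\section{Preliminaries}\label{sec:prelim}

\subsection{The Green function}

We use the following known properties of $P$; see \cite{GJMS,GZ,JS} and the account in \cite{Po}. It is a self-adjoint classical elliptic pseudodifferential operator, and $P_{\kappa^{4/\mu}g}=\kappa^{-p}P_g\kappa$. The first $n$ homogeneous terms of its symbol are universal expressions in the metric, polynomial in its derivatives. Where $g$ is Ricci flat, they agree with those of $(-\Delta_g)^\gamma$, up to our normalization.

The symbol of $P^{-1}$ inherits these properties. Taking Fourier transforms in local coordinates gives, for $0<\beta<\mu$,
\begin{equation}\label{eq:psido}
\begin{gathered}
 G(x,y)=\sum_{0\le j<\beta}H_j(x,x-y)+R(x,x-y),\\
 |R(x,z)|+|\partial_xR(x,z)|+|z||\partial_zR(x,z)|\le C|z|^{\beta-\mu}.
\end{gathered}
\end{equation}
Here $H_j(x,z)$ is universal, smooth for $z\ne0$, and homogeneous of degree $j-\mu$ in $z$. If $\mu$ is not an integer, or if the coordinates are flat, the expansion also holds for $\beta=\mu$ with $R$ bounded. Together with \eqref{eq:G}, this gives
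\begin{equation}\label{eq:size}
 G\asymp d^{-\mu},\qquad |\nabla_xG|\le Cd^{-\mu-1}.
\end{equation}
For a solution $u$, let $\m$ be the measure $Pu$. Then $u=G\m$, and hence $\inf_Mu\asymp\m(M)>0$.

For $\xi\in\cO$, let $g_\xi=\kappa_\xi^{4/\mu}g$, with $\kappa_\xi(\xi)=1$, be a conformal normal metric satisfying $\det g_\xi=1+O(|x|^8)$ in its normal coordinates. We choose the metrics and the coordinates smoothly in $\xi$. By Lee--Parker \cite[Theorem~5.1]{LP}, at $\xi$ we have
\begin{equation}\label{eq:cnc}
 \Ric=0,\qquad \operatorname{Sym}\nabla\Ric=0,\qquad \nabla\Scal=0,\qquad \Delta\Scal=-\tfrac16|W|^2.
\end{equation}
In case (c), we take $g_\xi$ to be flat near $\overline\cO$.

Choose a positive smooth function $\varrho_\xi$ on $M$, depending smoothly on $\xi$, with $\varrho_\xi^{p+1}dv_g=dx$ in this chart. When working at $\xi$, we replace $u$, $G$, $\m$ by $u/\varrho_\xi$, $G/(\varrho_\xi\otimes\varrho_\xi)$, $\varrho_\xi\m$, and keep the old names. On a coordinate ball $\cB=B_\delta\subset\cO$ of fixed radius,
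\begin{equation}\label{eq:integral}
 u=G\m,\qquad \m\ge u^p\,dx,\quad\text{with equality off }\Lambda.
\end{equation}
The new $G$ is the Green function of $g_\xi$, up to a factor $1+O(|x|^8+|y|^8)$.

In cases (a) and (b), call $\beta\in(0,6]$ \emph{admissible} if $\beta<\mu$, or if $\beta=\mu$ is not an integer, and set $\sigma=\min\{4,\beta\}$. In case (c), take $\beta=\sigma=\mu$. In all cases,
\[
 \sigma\le\beta\le\mu<n,\qquad \beta\le2\sigma .
\]
Expanding $H_j$ in its first variable, we obtain on $\cB\times\cB$
\begin{equation}\label{eq:expansion}
 G(x,y)=|x-y|^{-\mu}\Bigl(1+\sum_{2\le j<\beta}K_j(x,y)+O\bigl((|x|+|y|)^\beta\bigr)\Bigr).
\end{equation}
Each $K_j$ is symmetric, homogeneous of degree $j$, and bounded by $C(|x|+|y|)^j$. It is a universal $O(n)$-equivariant polynomial of weight $j$ in the curvature of $g_\xi$ and its derivatives at $\xi$. In case (c), all $K_j$ vanish.

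\begin{lemma}\label{lem:average}
Let $f,h$ be bounded radial functions on $\cB$, and let $j<\beta$.
\begin{enumerate}
\item[(i)] If $j=2,3$, then $\int|x-y|^{-\mu}K_j(x,y)f(y)\,dy=0$ for every $x$.
\item[(ii)] If $j=5$, then $\iint|x-y|^{-\mu}K_j(x,y)h(x)f(y)\,dx\,dy=0$.
\item[(iii)] If $\mu>4$, there is a constant $a=a(n,\gamma)$ such that
\[
 \iint_{\R^n\times\R^n}|x-y|^{-\mu}K_4(x,y)U^p(x)U^p(y)\,dx\,dy=a|W(\xi)|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The integral in (i) is linear in $\Rm$ or $\nabla\Rm$, and it is invariant under the orthogonal maps fixing $x$. By Weyl's theorem on invariants, it is a combination of complete contractions of that tensor with the metric and $x$. By the Bianchi identities, these reduce to $\Scal$ and $\Ric(x,x)$, or to $\nabla_x\Scal$ and $\nabla_x\Ric(x,x)$. They vanish by \eqref{eq:cnc}.

The integral in (ii) is a scalar invariant of odd weight, so it is zero. The integral in (iii) converges because $n>4$. It is a combination of $\Delta\Scal$, $\Scal^2$, $|\Ric|^2$ and $|W|^2$, and \eqref{eq:cnc} applies.
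\end{proof}

\begin{proposition}\label{prop:sign}
If $\mu>4$, then $a>0$.
\end{proposition}

The proof is in Appendix~\ref{app}. This is the sign in Aubin's test function expansion \cite{Au}. The corresponding expansions are due to Mazumdar--V\'etois \cite{MV} for integer $\gamma$, and to Gonz\'alez--Wang \cite{GW} and Kim--Musso--Wei \cite{KMW} for $\gamma<1$. We set $a_\xi=a|W(\xi)|^2$ if $\beta>4$, and $a_\xi=0$ otherwise.

\subsection{The flat equation and blow-up limits}

We need three facts about the equation $v=I(v^p)$.

\begin{enumerate}
\item[(F1)] Every positive locally bounded solution on $\R^n$ is a translate of some $U_\lambda$ \cite{CLO2,Li}.
\item[(F2)] Every positive smooth solution on $\R^n\setminus\{0\}$ with a nonremovable singularity at $0$ is radial \cite{CLO1}.
\item[(F3)] If $\phi\in L^1(U^p\,dy)$ and $\phi=I(pU^{p-1}\phi)$, then $\phi$ is a linear combination of $Z_1,\partial_1U,\dots,\partial_nU$.
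\end{enumerate}

For (F3), stereographic projection turns $\phi/U$ into an $L^1$ eigenfunction of the operator on $S^n$ with kernel $|\zeta-\zeta'|^{-\mu}$. By the Funk--Hecke formula, its eigenvalues are proportional to $\Gamma(l+\mu/2)/\Gamma(l+n-\mu/2)$. These decrease strictly in $l$, and the ratio of the values at $l=1$ and $l=0$ is $1/p$. Thus $\phi/U$ is a spherical harmonic of degree one.

\begin{lemma}\label{lem:bootstrap}
Let $D\subset B_4$ be open, let $0\le f\in L^1(D)$, and let $\pi\ge0$ be a finite measure on $B_4$. Suppose that $f\le C_0I(f\one_D)+I\pi+b_0$ in $D$, where $b_0\ge0$ is a constant. Then
\[
 f\le C\bigl(I\pi+b_0+\|f\|_{L^1(D)}\bigr)\quad\text{in }D,
\]
where $C$ depends only on $n,\gamma,C_0$.
\end{lemma}

\begin{proof}
Substitute the inequality into itself. All iterates of the kernel $|x-y|^{-\mu}$ on $B_4$ are bounded by $C|x-y|^{-\mu}$, and a sufficiently high iterate is bounded.
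\end{proof}

The \emph{rescaling of $u$ at $(\xi,\lambda)$} is $v(y)=\lambda^{\mu/2}u(\lambda y)$, taken in the chart at $\xi$.

\begin{lemma}\label{lem:compact}
Let $v_k$ be rescalings of solutions at $(\xi_k,\lambda_k)$, where $\lambda_k\to0$ and $\xi_k$ stays in a compact subset of $\cO$. Suppose that on each fixed ball, for large $k$, the rescaled measure is $v_k^p\,dy$, and either $v_k\le C$ or $v_k\le C|y|^{-\mu/2}$. Then a subsequence converges to a solution of $v=I(v^p)$, locally uniformly in $\R^n$ or in $\R^n\setminus\{0\}$, respectively.
\end{lemma}

\begin{proof}
Write $v_k$ as the potential of $v_k^p\one_{B_R}$ plus the potential $h_{k,R}\le v_k$ of the remaining measure. The rescaled kernels, divided by $|x-y|^{-\mu}$, tend to $1$ uniformly on bounded sets. So the first terms are precompact in the stated topology. By \eqref{eq:size}, $|\nabla h_{k,R}|\le CR^{-1}h_{k,R}$ in $B_{R/2}$.

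Letting $k\to\infty$ along a subsequence and then $R\to\infty$, we obtain $v=I(v^p)+h$ with a constant $h\ge0$. If $h>0$, then $I(v^p)=\infty$. Hence $h=0$.
\end{proof}

\section{The upper bound}\label{sec:upper}

Fix $(\xi,\lambda)$ with $\lambda$ small. In this section we abbreviate $U_\lambda$ and $Z_\lambda$ to $U$ and $Z$. For a function $f$ on $\cB$, write $Gf=\int_\cB G(\cdot,y)f(y)\,dy$. Define on $M$
\[
 r=\lambda+d(\cdot,\xi),\qquad \Phi=\lambda^{\mu/2}r^{-\mu}.
\]
On $\cB$ we have $\Phi\asymp U$ and $|Z|\le C\Phi$, and $\Phi^{p-1}=\lambda^{2\gamma}r^{-4\gamma}$.

Put $\eta=\frac12\min\{\sigma,2\gamma\}$. Splitting each integral into the regions $r(y)<r(x)/2$, $r(y)\asymp r(x)$ and $r(y)>2r(x)$ gives, on $M$ and for $R\ge1$,
\begin{gather}
 G(\Phi^p)\le C\Phi,\qquad G(\Phi^pr^\sigma)\le C\Phi\,r^\sigma(\lambda/r)^\eta,\label{eq:pot1}\\
 G(\Phi^p\one_{\{r>R\lambda\}})\le CR^{-2\gamma}\Phi,\qquad
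 G(\Phi^{p-1}\one_{\{r>R\lambda\}})\le CR^{-2\gamma}.\label{eq:pot2}
\end{gather}
Define the error $E$ on $\cB$ and the test function $\widetilde Z$ on $M$ by
\[
 E=G(U^p)-U,\qquad \widetilde Z=G(pU^{p-1}Z).
\]

\begin{lemma}\label{lem:errors}
For all small $\lambda$,
\begin{gather}
 |E|+|\widetilde Z-Z|\le Cr^\sigma\Phi\quad\text{in }\cB,\label{eq:E}\\
 |\widetilde Z|\le C\Phi\quad\text{in }M,\qquad \widetilde Z\ge c\Phi\quad\text{in }M\setminus B_{2\lambda},\label{eq:Zsign}\\
 \int_\cB pU^{p-1}ZE\,dx=2a_\xi\lambda^4+O(\lambda^\beta).\label{eq:force}
\end{gather}
\end{lemma}

\begin{proof}
We have $U=I(U^p)$ and $Z=I(pU^{p-1}Z)$. Omitting $\R^n\setminus\cB$ from these potentials changes them by $O(\lambda^{\mu/2+2\gamma})=O(\lambda^{2\gamma}r^\mu\Phi)$. The sources are radial, so $K_2$ and $K_3$ do not contribute, by Lemma~\ref{lem:average}(i). The other terms of \eqref{eq:expansion} are estimated by \eqref{eq:pot1}. This proves \eqref{eq:E}.

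The first bound in \eqref{eq:Zsign} follows from \eqref{eq:pot1}. Since $Z\ge c\Phi$ for $|x|\ge2\lambda$, \eqref{eq:E} gives the second on $B_{\delta'}\setminus B_{2\lambda}$ for some fixed $\delta'>0$. Next, $\lambda^{-\mu/2}pU^{p-1}Z=\lambda^{-\mu/2}\lambda\partial_\lambda(U^p)$ concentrates at the origin with total integral $\frac\mu2\int U_1^p>0$, and it is $O(\lambda^{2\gamma})$ outside $B_{\delta'/2}$. Hence $\lambda^{-\mu/2}\widetilde Z$ converges uniformly on $M\setminus B_{\delta'}$ to a positive multiple of $G(\cdot,\xi)$. This proves \eqref{eq:Zsign}.

Up to $O(\lambda^n)$, the integral in \eqref{eq:force} equals
\[
 \iint_{\cB\times\cB}\lambda\partial_\lambda(U^p)(x)\bigl(G(x,y)-|x-y|^{-\mu}\bigr)U^p(y)\,dx\,dy .
\]
The terms $K_2,K_3,K_5$ drop out by Lemma~\ref{lem:average}. The remainder in \eqref{eq:expansion} contributes at most $C\int\Phi^{p+1}r^\beta\le C\lambda^\beta$. If $\beta>4$, the integral of the $K_4$ term extends to $\R^n\times\R^n$ at the cost $O(\lambda^n)$. By symmetry and scaling, it then equals $\frac12\lambda\partial_\lambda(a_\xi\lambda^4)$.
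\end{proof}

Given a solution $u$, put $w=u-U$ on $\cB$, and define
\begin{equation}\label{eq:N}
 N=\m-(U^p+pU^{p-1}w)\one_\cB\,dx,\qquad \nu=\int_M\Phi\,dN .
\end{equation}
By \eqref{eq:integral} and the convexity of $t\mapsto t^p$, the measure $N$ is nonnegative on all of $M$. On $\cB$,
\begin{equation}\label{eq:w}
 w=G(pU^{p-1}w)+GN+E.
\end{equation}

The next proposition is the main estimate of the paper. The sets $A_k$ are empty in the proof of the upper bound. In Section~\ref{sec:iteration} they contain the singular point.

\begin{proposition}\label{prop:balance}
Let $u_k$ be solutions in $\cO\setminus\Lambda_k$, let $\xi_k$ converge in $\cO$, and let $\lambda_k\to0$. Let $A_k$ be closed sets that are either empty or shrink, after rescaling at $(\xi_k,\lambda_k)$, to a point $y_*$. Suppose that the rescalings $v_k$ satisfy:
\begin{enumerate}
\item[(1)] $v_k\to U_1$ locally uniformly, away from $y_*$ if $A_k\ne\emptyset$;
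\item[(2)] on each fixed ball and for large $k$, outside $A_k$, the rescaled measure is $v_k^p\,dy$ and $v_k$ is bounded uniformly in $k$.
\end{enumerate}
Then, after changing $\xi_k$ and $\lambda_k$ by $o(\lambda_k)$, we have for large $k$
\begin{equation}\label{eq:balance}
 \nu_k+a_{\xi_k}\lambda_k^4\le C(\tau_k+\lambda_k^\beta),\qquad\text{where }\tau_k=\int_{A_k}\Phi\,dN_k .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Choice of the parameters.}
The functions $Z_1,\partial_1U_1,\dots,\partial_nU_1$ are linearly independent on every ball. Choose test functions $\psi_0,\dots,\psi_n$ dual to them and supported away from $y_*$. Consider the numbers $\int(v-U_1)\psi_i$, where $v$ is the rescaling of $u_k$ at $(\xi,\lambda)$, as continuous functions of $((\xi-\xi_k)/\lambda_k,\lambda/\lambda_k)$.

By (1), these maps converge uniformly near $(0,1)$ to a map that vanishes there and has invertible differential. By Brouwer degree, they have zeros tending to $(0,1)$. We may therefore assume
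\begin{equation}\label{eq:orth}
 \int(v_k-U_1)\psi_i\,dy=0,\qquad 0\le i\le n.
\end{equation}
Hypotheses (1) and (2) persist. From now on we omit $k$.

\emph{Step 2. The $L^1$ estimate.} We claim that
\begin{equation}\label{eq:L1}
 \omega:=\int_\cB U^p|w|\,dx\le C(\nu+\lambda^\sigma).
\end{equation}
By \eqref{eq:pot1}, \eqref{eq:E} and the symmetry of $G$,
\[
 \int_\cB U^p(GN+|E|)\,dx\le C(\nu+\lambda^\sigma).
\]
Multiplying \eqref{eq:w} by $U^p\one_{\{r>R\lambda\}}$ and using \eqref{eq:pot2}, we also get
\begin{equation}\label{eq:tail}
 \int_{\cB\cap\{r>R\lambda\}}U^p|w|\,dx\le CR^{-2\gamma}\omega+C(\nu+\lambda^\sigma).
\end{equation}

Suppose that $\omega/(\nu+\lambda^\sigma)\to\infty$ along a subsequence. The functions $\phi_k(y)=\omega^{-1}\lambda^{\mu/2}w(\lambda y)$, extended by zero, have norm one in $L^1(U_1^p\,dy)$. They are tight by \eqref{eq:tail}. In the rescaled equation \eqref{eq:w}, divided by $\omega$, the last two terms tend to zero in this space. By \eqref{eq:pot1} and tightness, the part of the first term coming from $|y|>R$ is uniformly small when $R$ is large. The part coming from $|y|\le R$ is precompact in $L^1_{\rm loc}$.

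Hence a subsequence of $\phi_k$ converges in $L^1(U_1^p\,dy)$ to some $\phi\ne0$ with $\phi=I(pU_1^{p-1}\phi)$. This contradicts (F3) and \eqref{eq:orth}, and proves \eqref{eq:L1}.

\emph{Step 3. A weighted estimate.}
Put $\omega'=\int_\cB U^pr^\sigma|w|\,dx$. Multiply \eqref{eq:w} by $U^pr^\sigma$. By \eqref{eq:pot1}, \eqref{eq:E} and $2\sigma\ge\beta$,
\[
 \omega'\le C\int_\cB U^pr^\sigma(\lambda/r)^\eta|w|\,dx+C\lambda^\eta\nu+C\lambda^\beta .
\]
For a fixed large $R$, the region $r>R\lambda$ contributes at most $\omega'/2$. The rest contributes at most $C\lambda^\sigma\omega$. Thus \eqref{eq:L1} gives
\begin{equation}\label{eq:weighted}
 \omega'\le C(\lambda^\eta\nu+\lambda^\beta).
\end{equation}

\emph{Step 4. The remainder in the core.}
In this step $w$, $N$ and $A$ are rescaled to the variable $y$. By (2), on $B_3\setminus A$ we have $|w|\le C$, and $N$ has density at most $Cw^2\le C|w|$. By \eqref{eq:size}, sources outside $B_4$ contribute at most $C(\omega+\nu)$ to $w$ on $B_3$. So \eqref{eq:w} and \eqref{eq:L1} give
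\[
 |w|\le CI(|w|\one_{B_3})+CI\pi+C(\nu+\lambda^\sigma)\quad\text{in }B_3,
\]
where
\[
 \pi=N\one_{A\cap B_3}+(N+|w|\,dy)\one_{B_4\setminus B_3}.
\]
Lemma~\ref{lem:bootstrap} and \eqref{eq:L1} yield
\[
 |w|\le CI(N\one_{A\cap B_3})+C(\nu+\lambda^\sigma)\quad\text{in }B_2 .
\]
Multiply by $|w|$, which is bounded off $A$, and integrate:
\[
 N(B_2\setminus A)\le C\int_{B_2\setminus A}w^2\le C\tau+C(\nu+\lambda^\sigma)\int_{B_2\setminus A}|w| .
\]
The last integral is $o(1)$ by (1) and (2). It is also $O(\nu+\lambda^\sigma)$ by \eqref{eq:L1}. Use the first bound if $\nu\ge\lambda^\sigma$, and the second otherwise. In the original variables, we obtain
\begin{equation}\label{eq:core}
 \int_{B_{2\lambda}}\Phi\,dN\le C\tau+o(1)\nu+C\lambda^{2\sigma}.
\end{equation}

\emph{Step 5. The integral identity.}
Multiply \eqref{eq:w} by $pU^{p-1}Z$ and integrate over $\cB$. By the symmetry of $G$,
\[
 \int_M\widetilde Z\,dN+\int_\cB pU^{p-1}ZE\,dx=-\int_\cB pU^{p-1}(\widetilde Z-Z)w\,dx .
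\]
The right side is $O(\omega')$ by \eqref{eq:E}. Using \eqref{eq:Zsign} and \eqref{eq:force}, we get
\[
 c\nu+2a_\xi\lambda^4\le C\int_{B_{2\lambda}}\Phi\,dN+C\omega'+C\lambda^\beta .
\]
Now insert \eqref{eq:weighted} and \eqref{eq:core}, and absorb the small multiples of $\nu$. Since $a_\xi\ge0$, this proves \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
In cases (a) and (c), the stated values of $\vartheta$ make $\beta=\mu(1+\vartheta)/2$ admissible. In case (b), choose $4<\beta<\min\{6,\mu\}$.

Suppose that the asserted estimate fails with $C=k$, for a solution $u_k$ at a point $x_k$. Let $2\rho_k=\dist(x_k,\Lambda_k\cup\partial\cO)$. Let $\bar x_k$ maximize $(\rho_k-d(x,x_k))^{\mu/2}u_k(x)$ over the closed ball of radius $\rho_k$ about $x_k$. Then $u_k(\bar x_k)\ge u_k(x_k)$. Moreover, the rescalings at $(\bar x_k,u_k(\bar x_k)^{-2/\mu})$ are uniformly bounded, and satisfy the equation, on balls whose radii tend to infinity.

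By Lemma~\ref{lem:compact} and (F1), a subsequence converges to a bubble. Recentering and adjusting the scale, we may apply Proposition~\ref{prop:balance} with $A_k=\emptyset$ and $\lambda_k^{-\mu/2}\asymp u_k(\bar x_k)$. Omitting $k$, we find
\[
 \nu+a_\xi\lambda^4\le C\lambda^\beta .
\]
In case (b), this contradicts Proposition~\ref{prop:sign}.

In the other cases, \eqref{eq:N} gives $\m\le N+pU^{p-1}u\one_\cB\,dx$. Since $\Phi\ge c\lambda^{\mu/2}$, we have $N(M)\le C\lambda^{-\mu/2}\nu$. By \eqref{eq:pot2} and $u=G\m$, we can fix $R$ so that
\[
 \int_{\cB\cap\{r>R\lambda\}}pU^{p-1}u\,dx\le\tfrac12\m(M).
\]
The integral over $\{r\le R\lambda\}$ is $O(\lambda^{\mu/2})$. Therefore
\[
 \inf_Mu_k\le C\m(M)\le C(\lambda^{\mu/2}+\lambda^{\beta-\mu/2})\le C\lambda^{\vartheta\mu/2}\le Cu_k(x_k)^{-\vartheta}.
\]
This contradicts $u_k(x_k)>k(\inf_Mu_k)^{-1/\vartheta}$.
\end{proof}

\section{Necks and the Pohozaev quantity}\label{sec:necks}

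From now on, $u$ is a solution in $\cO\setminus\{x_0\}$, and we work in the chart at $x_0$. Constants may depend on $u$. By Theorem~\ref{thm:upper},
\begin{equation}\label{eq:bound}
 u(x)\le C|x|^{-\mu/2}\quad\text{near }0 .
\end{equation}
In particular $\m(\{0\})=0$, so $\m=u^p\,dx$ on $\cB$.

\subsection{The inner mass and the outer potential}

For $t\ge t_0$, with $t_0>0$ large, put $s=e^{-t}$ and
\[
 X(t)=s^{-\mu/2}\m(B_s),\qquad Y(t)=s^{\mu/2}\int_{M\setminus B_s}G(0,y)\,d\m(y),\qquad S=X+Y.
\]

\begin{lemma}\label{lem:harnack}
On $\partial B_s$ we have $s^{\mu/2}u\asymp S(t)$. Moreover,
\begin{equation}\label{eq:ode}
 X'=\tfrac\mu2X-f_1,\qquad Y'=-\tfrac\mu2Y+f_2,\qquad 0\le f_1,f_2\le CS^p .
\end{equation}
In particular, $S$ is bounded and $|S'|\le CS$.
\end{lemma}

\begin{proof}
The lower bound for $u$ follows from \eqref{eq:size}. For the upper bound, let $v(y)=s^{\mu/2}u(sy)$ and $D=\{1/2<|y|<2\}$. By \eqref{eq:size} and Fubini's theorem, $\|v\|_{L^1(D)}\le CS$. The rescaled mass in $B_4$ is at most $CS$, and so is the potential on $D$ of the mass outside $B_4$. By \eqref{eq:bound}, $v^p\le Cv$ in $D$.

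Apply Lemma~\ref{lem:bootstrap}, with $\pi$ a fixed multiple of the rescaled measure restricted to $B_4\setminus D$. This gives $v\le CS$ on $|y|=1$. Differentiating $X$ and $Y$ now gives \eqref{eq:ode}.
\end{proof}

\begin{lemma}\label{lem:low}
If $\eps>0$ is small and $S\le\eps$ on $[t_-,t_+]$, then on that interval
\begin{gather*}
 0\le X(t)-X(t_+)e^{-\frac\mu2(t_+-t)}\le C\eps^pe(t),\\
 0\le Y(t)-Y(t_-)e^{-\frac\mu2(t-t_-)}\le C\eps^pe(t),
\end{gather*}
where $e(t)=e^{-\frac\mu2(t-t_-)}+e^{-\frac\mu2(t_+-t)}$ and $C$ is independent of $\eps$ and $t_\pm$.
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, both differences are nonnegative and bounded by
\[
 J(t)=C\int_{t_-}^{t_+}e^{-\frac\mu2|t-t'|}S(t')^p\,dt' .
\]
Fix $\kappa\in(\frac\mu{2p},\frac\mu2)$, and define $e_\kappa$ like $e$, with $\kappa$ in place of $\mu/2$. Since $\kappa<\mu/2$,
\[
 \sup\frac S{e_\kappa}\le\eps+C\eps^{p-1}\sup\frac S{e_\kappa}.
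\]
So $S\le2\eps e_\kappa$ for small $\eps$. Since $p\kappa>\mu/2$, substitution in $J$ gives $J\le C\eps^pe$.
\end{proof}

Fix such an $\eps$, small enough that also $C\eps^{p-1}\le1/8$ in Lemma~\ref{lem:low}. If $S\le\eps$ on a half-line, letting $t_+\to\infty$ gives $S\le Ce^{-\mu t/2}$. Then $u$ is bounded near $0$, and it is smooth there by elliptic regularity.

Theorem~\ref{thm:lower} will therefore follow once we exclude
\begin{equation}\label{eq:osc}
 \liminf_{t\to\infty}S(t)=0,\qquad \limsup_{t\to\infty}S(t)\ge\eps .
\end{equation}
Assume \eqref{eq:osc}. A \emph{neck} is a component $(t_-,t_+)$ of $\{S<\eps\}$ with $S(t_\pm)=\eps$. Its length is $L=t_+-t_-$. Since $|S'|\le CS$, there are necks of arbitrarily large length.

If $L$ is large, Lemma~\ref{lem:low} gives $Y(t_+)\le\eps/2$ and $X(t_-)\le\eps/2$. Hence $X(t_+)\ge\eps/2$ and $Y(t_-)\ge\eps/2$. A second use of the lemma shows that
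\begin{equation}\label{eq:neck}
 S\asymp e\quad\text{on the neck},\qquad X\asymp Y\asymp e^{-\mu L/4}\quad\text{at its midpoint}.
\end{equation}

\subsection{The Pohozaev identity}

Let $\mathcal D_x=\frac\mu2+x\cdot\nabla_x$. For sets $A,A'$, write
\[
 \langle A,A'\rangle=\int_A\int_{A'}\mathcal D_xG(x,y)\,d\m(y)\,d\m(x).
\]
Define
\[
 \cP(s)=\langle B_s,M\setminus B_s\rangle-\frac s{p+1}\int_{\partial B_s}u^{p+1}\,dS .
\]
The double integral converges absolutely, because $|x-y|^{-\mu-1}$ is integrable over pairs of points on opposite sides of a sphere when $\mu<n$.

\begin{lemma}\label{lem:pohozaev}
There is $\alpha>0$ such that $|\cP(s)-\cP(s')|\le Cs^\alpha$ for $0<s'<s\le e^{-t_0}$.
\end{lemma}

\begin{proof}
By \eqref{eq:psido}, for $0<\alpha<\min\{1,\mu\}$,
\begin{equation}\label{eq:DG}
 |(\mathcal D_x+\mathcal D_y)G(x,y)|\le C(|x|+|y|)^\alpha|x-y|^{-\mu}.
\end{equation}
Let $A=B_s\setminus B_{s'}$. Since $n/(p+1)=\mu/2$,
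\[
 \int_Au^p\,\mathcal Du\,dx=\frac s{p+1}\int_{\partial B_s}u^{p+1}-\frac{s'}{p+1}\int_{\partial B_{s'}}u^{p+1}.
\]
Substitute $u=G\m$ in $\mathcal Du$. The left side becomes
\[
 \langle A,B_{s'}\rangle+\langle A,M\setminus B_s\rangle+\frac12\iint_{A\times A}(\mathcal D_x+\mathcal D_y)G\,d\m\,d\m .
\]
To justify this, first cut off $G$ smoothly in $|x-y|\le\rho$. The cutoff changes $(\mathcal D_x+\mathcal D_y)G$ by $O(|x-y|^{-\mu}\one_{\{|x-y|\le\rho\}})$, and the cross terms converge by dominated convergence. The left side converges after one integration by parts, since $u$ is smooth on $\overline A$.

Rearranging the identity gives
\[
 \cP(s)-\cP(s')=-\frac12\iint_{(B_s\times B_s)\setminus(B_{s'}\times B_{s'})}(\mathcal D_x+\mathcal D_y)G\,d\m\,d\m .
\]
By \eqref{eq:DG}, symmetry and \eqref{eq:bound}, the right side is bounded in absolute value by $C\int_{B_s}|x|^\alpha u^{p+1}\le Cs^\alpha$.
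\end{proof}

\begin{lemma}\label{lem:long}
There is $L_0$ such that every neck of length $L\ge L_0$ satisfies \eqref{eq:neck} and
\begin{equation}\label{eq:long}
 L\ge c\,t_+-C.
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ be the radius corresponding to the midpoint of the neck. If $|x|\le d(0,y)/R$, then \eqref{eq:size} gives
\[
 \mathcal D_xG(x,y)=\tfrac\mu2G(0,y)\bigl(1+O(R^{-1})\bigr).
\]
The remaining pairs in $B_s\times(M\setminus B_s)$ lie in an annulus of radii comparable to $s$, with constants depending on $R$. Lemma~\ref{lem:harnack} therefore gives, at the midpoint,
\[
 \bigl|\cP(s)-\tfrac\mu2XY\bigr|\le CR^{-1}XY+C_RS^{2p}+CS^{p+1}.
\]
Choose first $R$ and then $L_0$ large. By \eqref{eq:neck}, $\cP(s)\asymp e^{-\mu L/2}$ whenever $L\ge L_0$.

There are arbitrarily long necks, so Lemma~\ref{lem:pohozaev} implies that $\cP(s)\to0$ as $s\to0$, and that $|\cP(s)|\le Cs^\alpha$. At the midpoint $s\le e^{-t_+/2}$. Thus $e^{-\mu L/2}\le Ce^{-\alpha t_+/2}$, which is \eqref{eq:long}.
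\end{proof}

\section{Iteration along the necks and asymptotic symmetry}\label{sec:iteration}

We continue to assume \eqref{eq:osc}, and we call a neck \emph{long} if $L\ge L_0$.

\begin{lemma}\label{lem:tower}
There are $T>0$ and long necks $(t_j^-,t_j^+)$, of lengths $L_j\to\infty$, such that
\[
 t_j^+\le t_{j+1}^-\le t_j^++T .
\]
Every subsequence of the rescalings of $u$ at $(x_0,e^{-t_j^+})$ has a further subsequence converging to a bubble, locally uniformly in $\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Take any sequence of long necks with $t_+\to\infty$. Their lengths tend to infinity by \eqref{eq:long}. By Lemma~\ref{lem:compact}, a subsequence of the rescalings at $(x_0,e^{-t_+})$ converges to a solution $v$ of $v=I(v^p)$ on $\R^n\setminus\{0\}$.

By Lemma~\ref{lem:harnack} and \eqref{eq:neck}, $v\asymp1$ on $|y|=1$, and $v\le C|y|^{-\mu}$ for $|y|\ge1$. The Kelvin transform $|y|^{-\mu}v(y/|y|^2)$ is thus a locally bounded solution on $\R^n$. By (F1), it is a bubble, and hence so is $v$.

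The bounds on $|y|=1$ confine the center and the scale of $v$ to a fixed compact set. Thus $v\le C$, with $C$ independent of the sequence. By Lemma~\ref{lem:harnack}, there is a fixed $T$ such that every long neck with $t_+$ large satisfies $S<\eps$ on $[t_++T,t_++T+L_0]$. The neck containing this interval is long and begins in $[t_+,t_++T]$. Start from one long neck with $t_+$ large, and iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We derive a contradiction from \eqref{eq:osc}. In cases (a) and (c), choose an admissible $\beta>\mu/2$. In case (b), choose $4<\beta<\min\{6,\mu\}$. We claim that
\begin{equation}\label{eq:recurrence}
 \sup_j\,(L_{j+1}-L_j)<\infty .
\end{equation}

Suppose that $L_{j+1}-L_j\to\infty$ along a subsequence. By Lemma~\ref{lem:tower}, after passing to a further subsequence, there are $\lambda_j\asymp e^{-t_j^+}$ and $\xi_j$, with $d(\xi_j,x_0)\le C\lambda_j$, for which hypothesis (1) of Proposition~\ref{prop:balance} holds. The point $y_*$ corresponds to $x_0$.

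Let $A_j$ be the closed ball about $x_0$ whose radius $s_j$ corresponds to the midpoint of neck $j+1$. Then $s_j\asymp\lambda_je^{-L_{j+1}/2}$. By \eqref{eq:neck} and \eqref{eq:bound}, $u\le C\lambda_j^{-\mu/2}$ near $x_0$ outside $A_j$. So hypothesis (2) holds as well, and we obtain \eqref{eq:balance}.

We first bound $\tau_j$ from above. By \eqref{eq:N}, $N\le\m+(p-1)U_{\lambda_j}^p\,dx$ on $\cB$. By \eqref{eq:neck}, $\m(A_j)\asymp s_j^{\mu/2}e^{-\mu L_{j+1}/4}$. Hence
\[
 \tau_j\le C\lambda_j^{-\mu/2}\m(A_j)+C(s_j/\lambda_j)^n\le Ce^{-\mu L_{j+1}/2}.
\]

Next we bound $\nu_j$ from below. Put $\rho=e^{-t_j^-}$. On the annulus $\rho/2<|x|<\rho$,
\[
 u\asymp\rho^{-\mu/2},\qquad \Phi\asymp e^{-\mu L_j/2}\rho^{-\mu/2}.
\]
So $N\ge\frac12u^p\,dx$ there for large $j$, and
\[
 \nu_j\ge ce^{-\mu L_j/2}\ge c\lambda_j^{\mu/2}.
\]

The term $\lambda_j^\beta$ in \eqref{eq:balance} can now be absorbed: by $\nu_j$ in cases (a) and (c), and by $a_{\xi_j}\lambda_j^4$ in case (b). We conclude that $e^{-\mu L_j/2}\le Ce^{-\mu L_{j+1}/2}$ along the subsequence. This is a contradiction, and \eqref{eq:recurrence} follows.

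By \eqref{eq:recurrence}, $L_j\le Cj$. On the other hand, \eqref{eq:long} gives
\[
 L_j\ge c(L_1+\dots+L_j)-C .
\]
Since $L_i\to\infty$, this implies $L_j/j\to\infty$. So \eqref{eq:osc} is impossible. Either the singularity is removable or $\liminf S>0$, and in the latter case Lemma~\ref{lem:harnack} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two bounds follow from Theorems~\ref{thm:upper} and \ref{thm:lower}. By Lemma~\ref{lem:compact}, every sequence of rescalings at $x_0$ has a subsequence converging to a solution of $v=I(v^p)$ with $v\asymp|y|^{-\mu/2}$. This limit is smooth away from the origin, and it is radial by (F2). Hence the ratio of the maximum to the minimum of $u$ on $\partial B_s$ tends to $1$ as $s\to0$.

Finally, $\varrho_{x_0}(x_0)=1$, and the normal coordinates of $g$ and $g_{x_0}$ agree to first order, up to a rotation. The conclusions therefore also hold for the original function in normal coordinates of $g$.
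\end{proof}

\appendix
\section{The sign of the Weyl coefficient}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
The constant $a$ is universal, so we may compute it on any germ with $W\ne0$. Since $n\ge5$, there is a Ricci flat germ $g_0$ with $W(0)\ne0$, for example the product of the Riemannian Schwarzschild metric with a flat factor.

In normal coordinates for $g_0$, by \cite[Lemma~5.5]{LP},
\[
 \theta:=\sqrt{\det g_0}=1-q(x)+O(|x|^5),\qquad q(x)=\frac1{180}\sum_{i,j}\Bigl(\sum_{k,l}W_{ikjl}x^kx^l\Bigr)^2 .
\]
Each inner sum is harmonic. Thus $q\ge0$, $q\not\equiv0$ and $\Delta q\ge0$.

Extend $g_0$ to $\R^n$ by multiplying $(g_0)_{ij}-\delta_{ij}$ by a cutoff function. This preserves the identity $\sum_j(g_0)_{ij}x^j=x^i$. Let $G_0$ be the kernel of
\[
 c_\gamma\int_0^\infty t^{\gamma-1}e^{t\Delta_{g_0}}\,dt,
\]
where $c_\gamma$ is chosen so that the Euclidean metric gives $|x-y|^{-\mu}$. Gaussian heat kernel bounds \cite{Ar} give $G_0\le C|x-y|^{-\mu}$. Near the origin, $G_0$ has the expansion \eqref{eq:psido} with the universal coefficients $H_j$, because $g_0$ is Ricci flat there.

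\emph{Step 1. A quotient that detects $a$.}
Put $m=(p+1)/p<2$ and
\[
 \mathcal Q(f)=\|f\|_{L^m(dv)}^{-2}\iint f(x)G_0(x,y)f(y)\,dv(x)\,dv(y),\qquad dv=\theta\,dx .
\]
This quotient is unchanged under the normalization of Section~\ref{sec:prelim}, if $f$ is transformed like $u^p$. Let $\mathcal Q_0$ be its Euclidean value at $U^p$. For $f=U_\lambda^p\one_\cB$ in the conformal normal chart, \eqref{eq:expansion} and Lemma~\ref{lem:average} give
\begin{equation}\label{eq:Q}
 \mathcal Q(f)=\mathcal Q_0\Bigl(1+\frac{a|W(0)|^2}{\int U^{p+1}}\lambda^4+o(\lambda^4)\Bigr).
\end{equation}

The same expansion holds for $f=U_\lambda^p(1+h_\lambda)\one_\cB$ whenever $|h_\lambda|\le C|x|^4$. Indeed, by \eqref{eq:pot1} and \eqref{eq:E}, the numerator and the denominator are both multiplied by
\[
 1+2\,\frac{\int_\cB U_\lambda^{p+1}h_\lambda}{\int U^{p+1}}+o(\lambda^4).
\]
A tail of size $O(U_\lambda^p)$ outside $\cB$ changes $\mathcal Q$ by $O(\lambda^n)$.

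Since $\theta=1+O(|x|^4)$, the conformal factor can be taken to be $1+O(|x|^4)$, and the two systems of normal coordinates then differ by $O(|x|^5)$. Consequently, \eqref{eq:Q} holds for
\[
 f=\theta^{-1/2}F,\qquad F=U_\lambda^p,
\]
written in the normal coordinates of $g_0$. We estimate its numerator and denominator separately.

\emph{Step 2. The denominator.} We have
\begin{equation}\label{eq:den}
 \int f^m\,dv=\int U_\lambda^{p+1}\theta^{1-m/2}\,dx
 =\int U^{p+1}-\Bigl(1-\frac m2\Bigr)\lambda^4\int qU^{p+1}+o(\lambda^4).
\end{equation}
The coefficient of $\lambda^4$ is strictly negative.

\emph{Step 3. The numerator.}
The numerator equals $c_\gamma\int_0^\infty t^{\gamma-1}(F,e^{t\mathcal L}F)\,dt$, where the inner product is that of $L^2(dx)$ and
\[
 \mathcal L=\theta^{1/2}\Delta_{g_0}\theta^{-1/2}=\sum_{i,j}\partial_i\,g_0^{ij}\,\partial_j+V,\qquad
 V=\tfrac12\Delta q+O(|x|^3).
\]
Fix $0<\alpha<\min\{1,\mu-4\}$. Since $V$ has compact support and $\Delta q\ge0$, we have $V\ge-C|x|^{2+\alpha}$ on $\R^n$.

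On radial functions, $\mathcal L-\Delta$ is multiplication by $V$, and $e^{t'\Delta}F$ is radial. Duhamel's formula and the Gaussian bound give
\begin{align*}
 (F,e^{t\mathcal L}F)-(F,e^{t\Delta}F)
 &=\int_0^t\bigl(e^{(t-t')\mathcal L}F,\;Ve^{t'\Delta}F\bigr)\,dt'\\
 &\ge-C\int_0^t\bigl(e^{C(t-t')\Delta}F,\;|x|^{2+\alpha}e^{Ct'\Delta}F\bigr)\,dt' .
\end{align*}
The last integral is a quadratic form in $F$. By the formula for a product of two Gaussians, its kernel is at most
\[
 Ct\,\bigl(|x|+|y|+\sqrt t\bigr)^{2+\alpha}\,t^{-n/2}e^{-|x-y|^2/(Ct)} .
\]
Since $4+\alpha<\mu$, the integral of this expression against $t^{\gamma-1}\,dt$ is at most $C(|x|+|y|)^{4+\alpha}|x-y|^{-\mu}$. Its pairing with $F\otimes F$ is $O(\lambda^{4+\alpha})$.

The numerator is therefore at least $\int U^{p+1}-C\lambda^{4+\alpha}$. Together with \eqref{eq:den}, this gives $\mathcal Q(f)\ge\mathcal Q_0(1+c\lambda^4)$ for small $\lambda$. Comparison with \eqref{eq:Q} proves $a>0$.
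\end{proof}

\end{document}
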